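\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\cO{\mathscr O}
\def\cI{\mathscr I}
\def\cK{\mathscr K}
\def\lll{{\mathsf l}}
\def\mm{{\mathsf m}}
\def\hh{{\mathsf h}}
\def\nn{{\mathsf n}}
\def\ee{{\mathsf e}}
\def\hk{hyper-K\"ahler}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\td}{td}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\title[Three-term relations and hyper-K\"ahler fourfolds]{Three-term relations and hyper-K\"ahler fourfolds of $\mathrm{K3}^{[2]}$ type}
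\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debarre, Huybrechts, Macr\`i, and Voisin showed that a \hk\ fourfold with integral degree-2 classes $\lll,\mm$ satisfying $\int\lll^4=0$ and $\int\lll^2\mm^2=2$ is a deformation of the Hilbert square of a K3 surface. We give a short proof of their theorem. The main step produces three sections of an isotropic line bundle by means of a dimension count and the inequalities of Bogomolov and Castelnuovo. No abundance theorem, no case of the SYZ conjecture, and no result on the base of a Lagrangian fibration is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this article are complex. By a \hk\ manifold we mean a simply connected compact K\"ahler manifold whose holomorphic 2-forms are the multiples of one symplectic form $\sigma$. A \hk\ fourfold is of $\mathrm{K3}^{[2]}$ deformation type if it deforms to the Hilbert square of a K3 surface. Our purpose is to give a simpler proof of the following result of Debarre, Huybrechts, Macr\`i, and Voisin.

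\begin{theo}[{\cite[Theorem~1.5]{dhmv}}]\label{main}
If a \hk\ fourfold $X$ carries classes $\lll,\mm\in H^2(X,\Z)$ with $\int_X\lll^4=0$ and $\int_X\lll^2\mm^2=2$, it is of $\mathrm{K3}^{[2]}$ deformation type.
\end{theo}

A hyperbolic plane in the cohomology of a K3 surface $S$ provides such classes on $S^{[2]}$. The theorem therefore settles the conjecture made by O'Grady in \cite{og}.

\begin{coro}
Let $X$ be a \hk\ fourfold and let $S$ be a K3 surface. If some group isomorphism $H^2(X,\Z)\simeq H^2(S^{[2]},\Z)$ respects the quartic intersection forms, $X$ is of $\mathrm{K3}^{[2]}$ deformation type.
\end{coro}

The difficulty in Theorem~\ref{main} is to find a Lagrangian fibration on a deformation of~$X$. The original proof analyzes a rational map $X\dashrightarrow\P^5$. It relies on a separate article of Voisin \cite{voi} that extends O'Grady's case analysis, on Lin's theorem on rational maps from \hk\ manifolds, on the abundance results of Kawamata and Fukuda, on the determination of the base by Ou and Huybrechts--Xu, and on Markman's monodromy reflections.

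The SYZ conjecture, which predicts such fibrations in all dimensions, has recently been proved by Engel--Mauri \cite{em} and by OpenAI \cite{oai}; see also \cite{hll} for fourfolds under a nonvanishing hypothesis. Quoting it shortens the proof of Theorem~\ref{main}, but only by moving the difficulty into a deeper theorem: \cite{em} rests on the solution of the metric SYZ conjecture by Li and Blum--Liu. For later work on classification, see \cite{js} and \cite{fwz}; the latter treats all fourfolds with $b_2=23$ by reducing to Theorem~\ref{main}. The proof below uses none of these results, and no statement from \cite{dhmv}, \cite{og}, or \cite{voi}.

Here is the plan. As in \cite{dhmv}, one computes the Riemann--Roch polynomial and deforms $X$ until $\Pic(X)$ is a hyperbolic plane, with isotropic generators $L$ and $M$ and with $L$ nef. We then show that $h^0(X,L)\ge3$, up to exchanging $L$ and $M$ if both are nef.
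\begin{itemize}
\item Suppose that $M$ is nef (Section~\ref{sec:nef}).
\begin{itemize}
\item[$\circ$] If neither $L$ nor $M$ has a section, a dimension count gives a relation $u_1v_1+u_2v_2+u_3v_3=0$ between sections $u_i$ of $L\otimes M$ and sections $v_i$ of $L^2\otimes M$. The Bogomolov inequality for the two syzygy sheaves forces $\mm^2/2$ to be an integral class. By symmetry, so is $\lll^2/2$. But the product of these two classes is $1/2$.
\item[$\circ$] If one of them has a section, Castelnuovo's bound on the number of quadrics shows that both do, and then that one of them has three.
\end{itemize}
\item If $M$ is not nef (Section~\ref{sec:div}), $X$ has a divisorial contraction, and Kawamata--Viehweg vanishing on its target gives $h^0(X,L)=3$.
\end{itemize}
An intersection count shows that three sections of $L$ define a fibration $X\to\P^2$ in principally polarized abelian surfaces. The K3 surface is then read off from the Gauss maps of the theta divisors (Section~\ref{sec:end}).

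Several ideas are borrowed, although all the arguments are given in full. From \cite{dhmv} come the integrality argument of Proposition~\ref{rr}, the division into two cases, the multiplication map of Lemma~\ref{relation}(b) with the remark that its kernel has no tensors of rank~2, the use of Castelnuovo's bound on a surface of class $\lll\mm$, and the final comparison with a relative Jacobian. The arithmetic of surface classes goes back to \cite{og} and \cite{dhmv}, and the numerical treatment of planes to \cite{ht}. Recovering a double plane from a Lagrangian family of genus-2 Jacobians is due to Markushevich \cite{mar}, and its description by the characteristic foliation to Sawon \cite{saw}. Studying linear systems through rank-2 sheaves is the method of Lazarsfeld and Reider \cite{laz,rei}. To our knowledge, the new points are the argument of Section~\ref{sec:nosec}, the sharper counts of Section~\ref{sec:sec}, and the vanishing argument of Section~\ref{sec:div}. Together, they make all appeals to abundance unnecessary.

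\section{Review of known results}

\subsection{Hyper-K\"ahler fourfolds}\label{sec:review}

Let $X$ be a \hk\ fourfold, with Chern classes $c_2$ and $c_4\in\Z$. We write $q$ for the positive multiple of the Beauville--Bogomolov--Fujiki form for which the Fujiki relation reads
\begin{equation}\label{fujiki}
\int_X\alpha\beta\gamma\delta=q(\alpha,\beta)q(\gamma,\delta)+q(\alpha,\gamma)q(\beta,\delta)+q(\alpha,\delta)q(\beta,\gamma).
\end{equation}
It has signature $(3,b_2-3)$, and there is a constant $r\ge0$ such that $\int_Xc_2\alpha^2=6r\,q(\alpha)$ for all $\alpha$ (see \cite[Section~1]{huy}). The equality $\chi(\cO_X)=3$ means $\int_Xc_2^2=720+c_4/3$. The Hitchin--Sawon formula $(\int_Xc_2\alpha^2)^2=384\int_X\td^{1/2}\int_X\alpha^4$ of \cite{hs}, in which $\int_X\td^{1/2}=\frac78-\frac{c_4}{3456}$, becomes
\begin{equation}\label{hs}
r^2=28-\frac{c_4}{108}.
\end{equation}
We use the following four theorems.
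\begin{itemize}
\item (Guan \cite{gua}) Either $b_2=23$, $c_4=324$, and $H^4(X,\Q)=\Sym^2H^2(X,\Q)$; or $b_2\le8$ and $-120\le c_4\le144$.
\item (Huybrechts \cite[Theorems~8.1, 3.11, 4.6]{huy}) Every class $\sigma\in H^2(X,\C)$ with $q(\sigma)=0$ and $q(\sigma,\bar\sigma)>0$ is the period of a deformation of $X$. If $\NS(X)$ contains a class with $q>0$, then $X$ is projective. Birational projective \hk\ manifolds are deformation equivalent.
\item (Wierzba--Wi\'sniewski \cite[Theorem~1.1]{ww}) If $X$ is projective and has a nontrivial small contraction, it contains a surface isomorphic to $\P^2$.
\item (Mukai \cite{muk}, Yoshioka \cite[Theorem~8.1]{yos}) Let $S$ be a K3 surface whose Picard group is generated by an ample class $H_S$ with $H_S^2=2$. The moduli space $M_S(0,H_S,0)$, which is the compactified relative Jacobian of degree~1 of $|H_S|$, is a projective \hk\ fourfold of $\mathrm{K3}^{[2]}$ deformation type.
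\end{itemize}

\subsection{General tools}

Besides the cone and contraction theorem \cite[Theorem~3.7]{km}, we need three classical statements.
\begin{itemize}
\item (Bogomolov; see \cite[Corollary~4.7]{miy}) Let $\alpha_1,\alpha_2,\alpha_3$ be ample classes on a smooth projective fourfold. A torsion-free sheaf $\cK$ of rank~2 that is slope semistable with respect to $\alpha_1\alpha_2\alpha_3$ satisfies $\int(4c_2(\cK)-c_1(\cK)^2)\alpha_1\alpha_2\ge0$.
\item (Kawamata--Viehweg; see \cite[Theorem~1-2-5]{kmm}) Let $\pi\colon Y\to Y'$ be a projective morphism, with $Y$ klt, and let $D$ be a $\Q$-Cartier integral Weil divisor with $D-K_Y$ relatively ample. Then $R^i\pi_*\cO_Y(D)=0$ for $i>0$.
\item (Castelnuovo) A nondegenerate integral subvariety of codimension $k$ of a projective space lies on at most $\binom{k+1}2$ independent quadrics.
\end{itemize}

\section{Numerical consequences of the hypothesis}

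From now on, $(X,\lll,\mm)$ is as in Theorem~\ref{main}. By \eqref{fujiki}, we have $q(\lll)=0$ and $q(\lll,\mm)^2=1$. We choose the sign of $\mm$ so that $q(\lll,\mm)=1$. In particular, $q$ and $r$ are rational. The space $T\coloneqq\{\lll,\mm\}^\perp\subset H^2(X,\Q)$ has signature $(2,b_2-4)$, so we may deform $X$ to have its period in $T_\C$. Then $\lll$ and $\mm$ are the classes of line bundles $L$ and $M$.

\subsection{The Riemann--Roch polynomial}

\begin{prop}\label{rr}
After adding a multiple of $\lll$ to $\mm$, we have $q(\mm)=0$. Moreover, $b_2=23$, $\int_Xc_2^2=828$, $\int_Xc_2\alpha^2=30\,q(\alpha)$, and
\begin{equation}\label{chi}
\chi(X,L^i\otimes M^j)=\tfrac12(ij+2)(ij+3).
\end{equation}
\end{prop}

\begin{proof}
For a line bundle of class $\alpha$, the Riemann--Roch theorem gives
\[
\chi=\frac1{24}\int_X(\alpha^4+c_2\alpha^2)+3=\frac{(q(\alpha)+r)^2-r^2}8+3.
\]
Set $x\coloneqq q(\mm)+r$. Since $\chi(L\otimes M)-\chi(M)=(x+1)/2$, the number $x$ is an odd integer. Since $\chi(M)$ is an integer, $r^2\in1+8\Z$, so the rational number $r$ is an odd integer too. Thus $q(\mm)$ is an even integer, and we replace $\mm$ by $\mm-\frac12q(\mm)\lll$.

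If $b_2\le8$, Guan's theorem and \eqref{hs} give $26<r^2<30$, which is impossible. Hence $b_2=23$, $c_4=324$, and $r=5$.
\end{proof}

The space $T$ has dimension 21. Deforming again, we take $\sigma$ very general in the period domain of $T$, so that
\begin{equation}\label{general}
\text{every rational quadratic form on $T$ vanishing at $\sigma$ is a multiple of $q|_T$.}
\end{equation}
We keep this assumption until the end. Applied to squares of linear forms, it shows that no proper rational subspace of $T_\C$ contains $\sigma$. Hence $T$ contains no nonzero class of type $(1,1)$, and every $\alpha\in\NS(X)$ is of the form $i\lll+j\mm$ with $i,j\in\Q$. As $\int_X\alpha^2\mm^2=2i^2$ and $\int_X\alpha^2\lll^2=2j^2$ are integers, so are $i$ and $j$. Therefore,
\[
\Pic(X)=\NS(X)=\Z\lll\oplus\Z\mm.
\]
Set $H\coloneqq L\otimes M$ and $\hh\coloneqq\lll+\mm$. Since $q(\hh)=2$, the fourfold $X$ is projective. Changing the signs of both $\lll$ and $\mm$ if needed, we assume that the ample cone lies in the quadrant $i,j>0$.

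\subsection{Classes of surfaces}

Cohomology classes are taken modulo torsion. We write $\eta\le\eta'$ if $\eta'-\eta$ is the class of an effective cycle, possibly zero. For an integral Hodge class $\eta$ of degree 4, define integers
\[
A(\eta)\coloneqq\int_X\eta\lll^2,\qquad B(\eta)\coloneqq\int_X\eta\lll\mm,\qquad C(\eta)\coloneqq\int_X\eta\mm^2.
\]
For reasons of type, $\eta\sigma^2=\eta\sigma\lll=\eta\sigma\mm=0$. By \eqref{general}, the spaces $T$ and $\NS(X)$ are orthogonal for the bilinear form $\int_X\eta\alpha\beta$, whose restriction to $T$ is $s(\eta)q$ for some $s(\eta)\in\Q$. Since $H^4(X,\Q)=\Sym^2H^2(X,\Q)$, Poincar\'e duality shows that $\eta$ is determined by $(A,B,C,s)$. With $\xi\coloneqq c_2-15\lll\mm$, we have
\[
\begin{array}{c|cccc}
\eta&\lll^2&\lll\mm&\mm^2&\xi\\\hline
(A,B,C,s)&(0,0,2,0)&(0,2,0,1)&(2,0,0,0)&(0,0,0,15).
\end{array}
\]
If $\eta$ is the class of an integral surface $Z$, then $s(\eta)q(\sigma,\bar\sigma)=\int_Z\sigma\bar\sigma$. Thus $s(\eta)\ge0$, with equality exactly when $Z$ is Lagrangian.

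\begin{lemm}\label{surf}
Let $\eta$ be an integral Hodge class of degree $4$, with invariants $A,B,C,s$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $s=0$, then $5$ divides $B$ and $12$ divides $\int_Xc_2\eta$.
\item Assume that $L$ and $M$ are nef, and that $0\le\eta\le\hh^2$ or $0\le\eta\le\lll\mm$. Then $\eta=\frac12(C\lll^2+B\lll\mm+A\mm^2)$, and both $B$ and $AC$ are even.
\end{enumerate}
\end{lemm}

\begin{proof}
The table gives $\eta=\frac12(C\lll^2+B\lll\mm+A\mm^2)+w\xi$, with $30w=2s-B$. Since $\int_X\xi^2=\int_Xc_2\xi=378$, we get
\[
\int_X\eta^2=AC+\frac{B^2}2+378w^2,\qquad\int_Xc_2\eta=15B+378w.
\]
By the first formula, $21(6w)^2$ is an integer. As $21$ is square-free, $6w$ is an integer, that is, $2s-B\in5\Z$. If $s=0$, the second formula reads $\int_Xc_2\eta=12B/5$. This proves (a).

In (b), we have $0\le s\le2$ and $0\le B\le4$. Hence $|2s-B|\le4$ and $w=0$. The first formula now shows that $B$ is even. Since $c_1(X)=0$, the fourth Wu class of $X$ is the reduction of $c_2$ modulo 2 (\cite[Theorem~11.14]{ms}), so that $\int_X\eta^2\equiv\int_Xc_2\eta\pmod2$. Therefore $AC$ is even.
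\end{proof}

\section{Construction of the Lagrangian fibration}

\subsection{The nef cone}

\begin{prop}\label{cone}
After possibly exchanging $L$ and $M$, the bundle $L$ is nef and one of the following holds:
\begin{enumerate}[label={\rm(\Roman*)}]
\item $M$ is nef;
\item there is a birational morphism $c\colon X\to Y$ onto a projective variety with canonical singularities and $K_Y\sim0$, such that $\hh$ is the pullback of an ample $\Q$-divisor. Its exceptional locus is a prime divisor $E$ of class $\mm-\lll$, the image $\Sigma\coloneqq c(E)$ is a surface, and a general fiber of $E\to\Sigma$ is a smooth rational curve $\gamma$ with $L\cdot\gamma=1$.
\end{enumerate}
\end{prop}

\begin{proof}
If $L$ and $M$ are not both nef, some boundary ray of the nef cone is spanned by a class $\nn$ with $q(\nn)>0$. This class is big, hence is the sum of an ample class and an effective $\Q$-divisor $\Delta$. The extremal ray of curves orthogonal to $\nn$ is negative on $K_X+\varepsilon\Delta$. It therefore has a birational contraction $c\colon X\to Y$, and we may take for $\nn$ the pullback of an ample class. Since $K_X\sim0$, we have $K_Y\sim0$ and $Y$ is canonical.

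A plane $P\simeq\P^2$ in $X$ would be Lagrangian, with normal bundle $\Omega_P$, so that $\int_Pc_2=3+3-9=-3$. Lemma~\ref{surf}(a) forbids this. Hence $c$ is not small, and its exceptional locus is a prime divisor $E$, of class $\ee$. From $\int_X\ee\nn^3=0$ we get $q(\ee,\nn)=0$, hence $q(\ee)<0$. Then $\int_X\ee^2\nn^2=q(\ee)q(\nn)\ne0$, so $\Sigma$ is a surface.

Let $X'\subset X$ be the preimage of the intersection of two general very ample divisors on~$Y$. It is a smooth surface, on which $E$ cuts out a reduced union of general fibers of $E\to\Sigma$. A component $\gamma$ of this union satisfies $\gamma^2<0$ and $K_{X'}\cdot\gamma=0$, so it is a smooth rational $(-2)$-curve. Consequently $E\cdot\gamma\ge-2$, with equality only if $\gamma$ meets no other component.

The lattice $\NS(X)$ is even and unimodular. Let $\ee'\in\NS(X)$ be such that $q(\ee',\alpha)=\alpha\cdot\gamma$ for all $\alpha\in\NS(X)$. Both $\ee$ and $\ee'$ are orthogonal to $\nn$ and pair positively with ample classes. They are thus positive integral multiples of one primitive class $\ee_0$, and
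\[
-2\le E\cdot\gamma=q(\ee,\ee')\le q(\ee_0)\le-2.
\]
It follows that $\ee=\ee'=\pm(\mm-\lll)$ and that $\nn$ is proportional to $\hh$. As the fibers of $c$ are connected, $\gamma$ is a whole fiber. The same argument shows that the other boundary ray, which is not spanned by $\hh$, must be isotropic; say it is spanned by $\lll$. Then $q(\ee,\lll)=L\cdot\gamma\ge0$ fixes the sign.
\end{proof}

If $i\lll+j\mm$ is effective, intersecting with $\lll^2$ and an ample class gives $j\ge0$; if $j=0$, then $i\ge0$. In particular, every member of $|L|$ is integral. In case (I), symmetry gives $i\ge0$ for all effective classes.

\subsection{The key proposition}

The next statement is proved in Sections~\ref{sec:nef} and~\ref{sec:div}.

\begin{prop}\label{key}
After possibly exchanging $L$ and $M$ in case {\rm(I)}, we have $h^0(X,L)\ge3$.
\end{prop}

\begin{coro}\label{fib}
There is a morphism $f\colon X\to\P^2$ with $f^*\cO(1)\simeq L$, whose general fiber is a Lagrangian abelian surface principally polarized by $M$. Moreover, we are in case {\rm(II)}.
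\end{coro}

\begin{proof}
Choose a net in $|L|$. Its members are integral, so the map $f\colon X\dashrightarrow\P^2$ that it defines is dominant. Let $x_1,x_2,x_3$ be a general basis of the corresponding space of sections, and let $\sum n_kF_k$ be the cycle $\{x_1=x_2=0\}$, of class $\lll^2$. For $\alpha$ ample, we have $\int_X\lll^3\alpha=0$, hence $\int_{F_k}\lll\alpha=0$ for all $k$, because $L$ is nef. So $A(F_k)=B(F_k)=0$, and therefore $C(F_k)>0$. Also, $s(\lll^2)=0$ shows that each $F_k$ is Lagrangian.

Since $f$ is dominant, $x_3$ is not identically zero on some component $F$. As $\int_F\lll\alpha=0$, it vanishes nowhere on $F$. By generic smoothness, $F$ is smooth with trivial normal bundle. Being Lagrangian, it has trivial cotangent bundle, so it is an abelian surface. In particular, $C(F)=(M|_F)^2$ is even. From $\sum n_kC(F_k)=2$, we conclude that $\{x_1=x_2=0\}=F$. Thus the net has no base points. Since $L|_F$ is trivial, $M|_F\simeq H|_F$ is ample, of square~2. The fibers of $f$ are connected, so $h^0(X,L)=3$.

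Suppose that we are in case (I). Then $H$ is ample and $h^0(X,H)=6$ by \eqref{chi}. Since $h^0(F,H)=1$, the base locus of $|H|$ contains a curve in every general fiber, hence a divisor~$D$ dominating $\P^2$. The class of $D$ is $i\lll+j\mm$ with $i\ge0$ and $j\ge1$, so the effective class $\hh-[D]$ is $0$ or $\lll$. This gives $h^0(X,H)=h^0(X,H(-D))\le3$, a contradiction.
\end{proof}

\section{The case where both isotropic classes are nef}\label{sec:nef}

We prove Proposition~\ref{key} in case (I). Set $W_{i,j}\coloneqq H^0(X,L^i\otimes M^j)$. This space is zero unless $i,j\ge0$. For $i,j>0$, the bundle $L^i\otimes M^j$ is ample, so it has no higher cohomology, and \eqref{chi} gives
\[
\dim W_{1,1}=6,\quad\dim W_{2,1}=10,\quad\dim W_{2,2}=\dim W_{4,1}=21,\quad\dim W_{3,2}=36.
\]
The numbers $A,B,C$ are nonnegative on effective classes, and everything is symmetric in $L$ and $M$.

\subsection{Existence of a first section}\label{sec:nosec}

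In this subsection, we assume $W_{1,0}=W_{0,1}=0$ and derive a contradiction.

Let $N$ be one of $L^2$, $L\otimes M$, $L^2\otimes M$. Every member of $|N|$ is integral, since a nontrivial decomposition would have a summand of class $\lll$ or $\mm$. Two independent sections $u_1,u_2$ of~$N$ are therefore coprime, and a relation $u_1v_1+u_2v_2=0$ forces $u_1$ to divide $v_2$. Hence, for any line bundle $N'$,
\begin{equation}\label{two}
\begin{gathered}
\text{if $H^0(N'\otimes N^{-1})=0$, the kernel of $H^0(N)\otimes H^0(N')\to H^0(N\otimes N')$}\\
\text{contains no nonzero tensor of rank $\le2$.}
\end{gathered}
\end{equation}

\begin{lemm}\label{relation}
{\rm(a)} The spaces $W_{2,0}$ and $W_{0,2}$ have dimension at most $2$.

{\rm(b)} There are linearly independent $u_1,u_2,u_3\in W_{1,1}$ and linearly independent $v_1,v_2,v_3\in W_{2,1}$ such that $u_1v_1+u_2v_2+u_3v_3=0$.
\end{lemm}

\begin{proof}
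For $k\le a,b$, the tensors of rank $\le k$ in $\C^a\otimes\C^b$ form a closed cone of dimension $k(a+b-k)$. It meets nontrivially every linear subspace whose codimension is less than this number.

If $V\subset W_{2,0}$ has dimension 3, the kernel of $V\otimes W_{2,1}\to W_{4,1}$ thus contains a nonzero tensor of rank $\le2$, because $2(3+10-2)=22>21$. This contradicts \eqref{two} and, by symmetry, proves (a). Likewise, the kernel of $W_{1,1}\otimes W_{2,1}\to W_{3,2}$ contains a nonzero tensor of rank $\le3$, because $3(6+10-3)=39>36$. By \eqref{two}, its rank is 3.
\end{proof}

Let $u=(u_1,u_2,u_3)$ be any three independent sections of $N=L^e\otimes M$, where $e\in\{1,2\}$, and set $\nn\coloneqq e\lll+\mm$. Let $Z_u$ be the 2-cycle of their base scheme, which is zero if that scheme has dimension less than 2. The syzygy sheaf
\[
\cK_u\coloneqq\Ker\bigl(\cO_X^{\oplus3}\xrightarrow{\ u\ }N\bigr)
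\]
is reflexive of rank 2, with
\[
c_1(\cK_u)=-\nn,\qquad\rho_u\coloneqq c_2(\cK_u)=\nn^2-[Z_u].
\]
The base scheme lies in the surface $\{u_1=u_2=0\}$, so $0\le\rho_u\le\nn^2$. The sheaf $\cK_u$ is locally free outside a set of codimension at least 3. Hence, if $N'$ is a line bundle of class $\alpha$ and a section of $\cK_u\otimes N'$ vanishes on no divisor, the 2-cycle of its zero scheme has class
\begin{equation}\label{zero}
c_2(\cK_u\otimes N')=\rho_u-\nn\alpha+\alpha^2.
\end{equation}

\begin{lemm}\label{bog}
If $B(\rho_u)\le5$, then $A(\rho_u)\ge1$ and $B(\rho_u)\ge1$.
\end{lemm}

\begin{proof}
A saturated subsheaf of rank 1 of $\cK_u$ is a line bundle $L^{-i}\otimes M^{-j}$. Its inclusion is given by $t_1,t_2,t_3\in W_{i,j}$, not all zero, with $\sum u_kt_k=0$. In particular, $i,j\ge0$. Set $\alpha\coloneqq i\lll+j\mm$.

Suppose $ij=0$. Then $W_{i-e,j-1}=0$, so the $t_k$ are independent by \eqref{two}. Lemma~\ref{relation}(a) now gives $i+j\ge3$. The class \eqref{zero} is effective and $B(\alpha^2)=0$, hence
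\[
B(\rho_u)\ge B(\nn\alpha)=2(i+ej)\ge6,
\]
contrary to the hypothesis.

So $i,j\ge1$, and $2\alpha-\nn$ is nef. This shows that $\cK_u$ is semistable with respect to every product of three ample classes. By the Bogomolov inequality and continuity, $\int_X(4\rho_u-\nn^2)\alpha_1\alpha_2\ge0$ for all nef classes $\alpha_1,\alpha_2$. In particular, $4A(\rho_u)\ge A(\nn^2)=2$ and $4B(\rho_u)\ge B(\nn^2)=4e$.
\end{proof}

Take now $u$ and $v$ as in Lemma~\ref{relation}(b), and set $\alpha\coloneqq2\lll+\mm$. The triple $v$ is a section of $\cK_u\otimes L^2\otimes M$. Its zero scheme is contained in the base scheme of $v$, so \eqref{zero} gives $\rho_u-\hh\alpha+\alpha^2\le[Z_v]=\alpha^2-\rho_v$. In other words,
\[
\rho_u+\rho_v\le\hh\alpha=2\lll^2+3\lll\mm+\mm^2,
\]
and therefore
\[
A(\rho_u)+A(\rho_v)\le2,\qquad B(\rho_u)+B(\rho_v)\le6.
\]
Since $B(\rho_u)\le B(\hh^2)=4$, Lemma~\ref{bog} gives $A(\rho_u)\ge1$ and $B(\rho_u)\ge1$. Then $B(\rho_v)\le5$, and the same lemma gives $A(\rho_v)\ge1$. Hence $A(\rho_u)=1$.

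By Lemma~\ref{surf}(b), we have $\rho_u=\frac12(C\lll^2+B\lll\mm+\mm^2)$ with $B$ and $C$ even. So $\mm^2/2$ is an integral class. Exchanging $L$ and $M$, we find that $\lll^2/2$ is integral as well. This is absurd, since $\int_X\lll^2\mm^2/4=1/2$. Thus $L$ or $M$ has a nonzero section.

\subsection{From one section to three}\label{sec:sec}

\begin{lemm}\label{cast}
Let $V\subset X$ be an integral subvariety and let $k\ge3$. If $h^0(V,H)\ge k$ and $h^0(V,H^2)\le2k-1$, there is a nonzero effective cycle $G$ with $(k-1)[G]\le\hh[V]$.
\end{lemm}

\begin{proof}
Choose $k$ independent sections of $H|_V$. The image of the resulting map $V\dashrightarrow\P^{k-1}$ is nondegenerate and lies on at least $\binom{k+1}2-(2k-1)=\binom{k-1}2$ independent quadrics. By Castelnuovo's bound it is a curve, necessarily of degree at least $k-1$. Resolve the map, and take for $G$ the image in $V$ of a general fiber.
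\end{proof}

By Section~\ref{sec:nosec}, we may assume that there is a divisor $D\in|L|$. It is integral, and $h^0(D,H^2)=21-10=11$. If $W_{0,1}=0$, then $h^0(D,H)\ge6$, and Lemma~\ref{cast} gives $5[G]\le\hh\lll$. But $\hh\lll$ has $(A,B,C)=(0,2,2)$, so these three integers vanish on $G$. This contradicts the ampleness of $H$. Hence there is also a divisor $D'\in|M|$.

Consider the complete intersection surface $Z\coloneqq D\cap D'$, of class $\lll\mm$. Each of its components has $A=C=0$, hence $B>0$, and $B$ is even by Lemma~\ref{surf}(b). Since $B(\lll\mm)=2$, the surface $Z$ is irreducible and generically reduced. Being Cohen--Macaulay, it is integral. Its dualizing sheaf is $H|_Z$, and the Koszul resolution
\[
0\to H^{-1}\to L^{-1}\oplus M^{-1}\to\cI_Z\to0
\]
gives, by Kodaira vanishing and Serre duality,
\begin{gather*}
h^0(Z,H^2)=21-10-10+6=7,\qquad\chi(\cO_Z)=3-3-3+6=3,\\
h^2(X,\cI_Z)=h^2(X,L)+h^2(X,M).
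\end{gather*}
As $s(\lll\mm)\ne0$, the form $\bar\sigma$ is nonzero on a resolution of $Z$. The map $H^2(\cO_X)\to H^2(\cO_Z)$ is therefore injective, and $h^1(\cO_Z)=h^2(X,\cI_Z)$.

Suppose that $h^0(X,L)$ and $h^0(X,M)$ are both at most 2. Since $L$ and $M$ have $\chi=3$ and $h^4=0$, both have $h^2\ge1$. Then
\[
h^0(Z,H)=h^2(\cO_Z)=2+h^1(\cO_Z)\ge4.
\]
Lemma~\ref{cast} yields a curve $G$ with $3[G]\le\hh\lll\mm$. The class $\hh\lll\mm$ has degree 2 on both $L$ and~$M$, so $L\cdot G=M\cdot G=0$. This again contradicts the ampleness of $H$, and Proposition~\ref{key} is proved in case (I).\qed

\section{The case of a divisorial contraction}\label{sec:div}

We prove Proposition~\ref{key} in case (II). Write $L=\cO_X(D)$ and set $D_Y\coloneqq c_*D$. The divisor $2D+E$ has class $\hh$. Hence the Weil divisor $D_Y$ is $\Q$-Cartier and ample, and $c^*D_Y=D+\frac12E$. It follows that
\[
c_*L=c_*\cO_X(\lfloor c^*D_Y\rfloor)=\cO_Y(D_Y).
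\]
We apply Kawamata--Viehweg vanishing twice. As $L\cdot\gamma=1$, the bundle $L$ is $c$-ample, so $R^ic_*L=0$ for $i>0$. As $Y$ is canonical and $D_Y-K_Y$ is ample, we obtain
\[
H^i(X,L)=H^i(Y,\cO_Y(D_Y))=0\qquad\text{for }i>0.
\]
Thus $h^0(X,L)=\chi(X,L)=3$.\qed

\section{Proof of the main theorem}\label{sec:end}

By Corollary~\ref{fib}, we have both the fibration $f\colon X\to\P^2$ and the contraction $c$. Let $\Sigma^\circ\subset\Sigma$ be a smooth dense open subset over which $E\to\Sigma$ is smooth with fibers $\gamma_y\simeq\P^1$, and let $E^\circ$ be its preimage. Since $L\cdot\gamma_y=1$, the map $f$ sends $\gamma_y$ isomorphically onto a line $g(y)$. We get a morphism $g\colon\Sigma^\circ\to\check\P^2$ to the dual plane and an isomorphism
\begin{equation}\label{inc}
(c,f)\colon E^\circ\xrightarrow{\ \sim\ }\{(y,p)\in\Sigma^\circ\times\P^2\mid p\in g(y)\}.
\end{equation}
For $p\in\P^2$ general, let $\check p\subset\check\P^2$ be the pencil of lines through $p$, and set $F_p\coloneqq f^{-1}(p)$ and $\Theta_p\coloneqq E\cap F_p$. The curve $\Theta_p^\circ\coloneqq\Theta_p\cap E^\circ$ is smooth and dense in $\Theta_p$, and $c$ identifies it with $g^{-1}(\check p)$.

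\begin{lemm}\label{gauss}
The curve $\Theta_p$ is smooth of genus $2$, with Jacobian $F_p$, and $g$ is dominant of degree $2$.
\end{lemm}

\begin{proof}
The divisor $\Theta_p$ has class $\mm|_{F_p}$, a principal polarization. So either it is a smooth curve of genus 2 embedded in its Jacobian, or it is a union of two elliptic curves (\cite[Corollary~11.8.2]{bl}).

Contraction with $\sigma$ gives a map $T_{\gamma_y}\to\Omega_{E^\circ}|_{\gamma_y}$. It vanishes, since its source is $\cO(2)$ and its target is an extension of $\cO(-2)$ by $\cO^{\oplus2}$. In particular, at a point $x\in\Theta_p^\circ$, the tangent lines to $\gamma_{c(x)}$ and to $\Theta_p$ are $\sigma$-orthogonal. On the other hand, $\sigma$ induces an isomorphism $T_p\P^2\simeq H^0(F_p,\Omega_{F_p})$. Under it, the direction of the line $g(c(x))$ thus corresponds to the 1-forms that vanish on $T_x\Theta_p$. This means that $g\circ c\colon\Theta_p^\circ\to\check p$ is the Gauss map of $\Theta_p$.

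Suppose that $\Theta_p$ has an elliptic component $\Gamma$. The Gauss map is constant on $\Gamma$. The curves $\gamma_y$ meeting $\Gamma$ therefore sweep out a surface whose closure $G$ maps onto a line through~$p$. Being ruled, $G$ is Lagrangian. The integer $B(G)$ is the degree of $M$ on the fiber of $G$ over a general point $p'$ of this line. That fiber is a nonzero subcurve of $E\cap F_{p'}$, a curve on which $M$ is ample of degree 2. So $B(G)\in\{1,2\}$, contradicting Lemma~\ref{surf}(a).

Hence $\Theta_p$ is smooth of genus 2. Its Gauss map is its canonical map, which has degree~2. Since $\check p$ is a general line in $\check\P^2$, the lemma follows.
\end{proof}

Let $\pi\colon S\to\check\P^2$ be the normalization of $\check\P^2$ in the function field of $\Sigma$. It is a double cover. Set $H_S\coloneqq\pi^*\cO(1)$.

\begin{lemm}\label{k3}
The surface $S$ is a K3 surface with $\Pic(S)=\Z H_S$.
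\end{lemm}

\begin{proof}
For $p$ general, the smooth curve $\pi^{-1}(\check p)$ is birational to $\Theta_p$, hence has genus 2. So $\pi$ is branched along a sextic, $K_S\sim0$, and $H^1(\cO_S)=0$. The minimal resolution $\tilde S$ of $S$ has $K_{\tilde S}\sim-\Delta$, where the effective divisor $\Delta$ is minus the discrepancy. By \eqref{inc}, a resolution $\tilde E$ of $E$ is birational to $\tilde S\times\P^1$. A symplectic form on a fourfold cannot vanish on a divisor, so $h^{2,0}(\tilde S)=h^{2,0}(\tilde E)>0$. Hence $\Delta=0$, the singularities of $S$ are Du Val, and $\tilde S$ is a K3 surface.

The kernel of $T\to H^2(\tilde E,\Q)$ is a Hodge substructure that does not contain $\sigma$. It is thus of type $(1,1)$, hence zero. By \eqref{general}, the image is the transcendental part of $H^2(\tilde E,\Q)$, which is a birational invariant. The transcendental lattice of $\tilde S$ therefore has rank 21, and its Picard number is 1. So $\tilde S=S$, and $H_S$ generates $\Pic(S)$ because $H_S^2=2$.
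\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{inc}, the divisor $E$ is birational over $\P^2=|H_S|$ to the universal curve of $|H_S|$. The generic fibers of these two families are smooth projective curves over $K\coloneqq\C(\P^2)$, so they are isomorphic; call this curve $\Theta_K$. By Lemma~\ref{gauss}, the inclusion of $\Theta_K$ in the generic fiber $X_K$ of $f$ extends over $\overline K$ to a unique isomorphism
\[
\Pic^1(\Theta_K)_{\overline K}\xrightarrow{\ \sim\ }X_{\overline K}.
\]
By uniqueness, this isomorphism is defined over $K$. Now $\Pic^1(\Theta_K)$ is the generic fiber of $M_S(0,H_S,0)\to|H_S|$. Hence $X$ is birational to $M_S(0,H_S,0)$, which is of $\mathrm{K3}^{[2]}$ deformation type by Lemma~\ref{k3} and Section~\ref{sec:review}. By Huybrechts' theorem, so is $X$, and so is the fourfold from which $X$ was obtained by deformation.
\end{proof}

\end{document}
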